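\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title[Coherent systems on Petri curves]{The sharp non-emptiness bound
for coherent systems on Petri curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coherent systems, Petri curve, Brill-Noether, K3 surface}
\subjclass[2020]{14H60, 14H51, 14J28}

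\begin{abstract}
Let $X$ be a Petri curve of genus $g$ over $\mathbb{C}$, let $n\geq 2$,
$k\geq n+2$ and put $N=n(k-n)$. For $N<g$ we prove that the moduli space
$G(\alpha:n,d,k)$ of $\alpha$-stable coherent systems is empty if
$\beta(1,d,N+1)<0$, and that it is independent of $\alpha$ if
$\beta(1,d,N+1)\leq g$. The first bound is optimal for all such $g,n,k$:
we construct a Petri curve on which $G(\alpha:n,d,k)\neq\emptyset$ for all
$\alpha>0$ and all $d$ with $\beta(1,d,N+1)\geq0$. For $N=g\geq 6$ the
optimal bound is $d\geq 2g-2$, and for $N>g$ the moduli spaces are empty if
$d\leq\max\{2g-2,g+n\}$. We also give a bound for curves that are general
in moduli.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\geq2$. We consider
pairs $(E,V)$ formed by a vector bundle $E$ of rank $n$ and degree $d$ and a
$k$-dimensional subspace $V\subseteq H^0(E)$, that is, coherent systems of
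type $(n,d,k)$. For each real $\alpha>0$ the $\alpha$-stable ones have a
moduli space $G(\alpha:n,d,k)$ (see \cite{KN,LP,BGMN}), of expected dimension
$$\beta(n,d,k)=n^2(g-1)+1-k(k-d+n(g-1)).$$
Write $U(n,d,k)$ for the set of coherent systems that are $\alpha$-stable
for every $\alpha>0$ and have $E$ stable.

Suppose that $X$ is a Petri curve, that $k>n$, and that $d<g+n$, or $d=g+n$
and $n\nmid g$. Brambila-Paz \cite[Theorem 1]{BP} proved that
$G(\alpha:n,d,k)$ is empty if $\beta(1,d,n+1)<0$ and that it equals
$U(n,d,k)$ for all $\alpha$, and she described its points. For $k=n+1$ the
condition $\beta(1,d,n+1)\geq0$ is also sufficient for non-emptiness
\cite[Theorem 2]{BP}. This case has since been studied in all degrees (see
\cite{BBN1,BBN2,FaL,FNO}).

For $k\geq n+2$ that theorem does not decide which moduli spaces can be
non-empty. For generated systems and small $\alpha$, the further necessary
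condition $\beta(1,d,k-n+1)\geq0$ is given in \cite[Theorem 3.1]{BMNO},
together with a bound in terms of higher Clifford indices. In ranks $2$ and
$3$ these indices were estimated by Lange and Newstead \cite{LN1,LN2}, using
a lemma of Paranjape and Ramanan \cite{PR}. The answer is known to depend on
the Petri curve: stable bundles of rank $2$ and degree $g+2$ with $4$
sections exist on some Petri curves, but not on the general one, for $g=10$
\cite{GMN} and $g=11$ \cite{FO,LC}.

Throughout the paper we put
$$k=n+s,\qquad N=ns,\qquad \beta_k:=\beta(1,d,N+1)=g-(N+1)(N-d+g).$$
Thus $\beta_k\leq g$ if and only if $d\leq g+N$, and $\beta_k\geq0$ if and
only if
$$d\geq d_N:=g+N-\Big\lfloor\frac{g}{N+1}\Big\rfloor .$$
For $s=1$, $\beta_k$ is the number used in \cite{BP}. Our first result shows
that it plays the same role for larger $s$ (see Theorem \ref{t1}).

\medskip
\noindent\textbf{Theorem 1}\, \textit{Let $X$ be a Petri curve, $n,s\geq2$
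and $\alpha>0$.
\begin{enumerate}
\item If $N<g$ and $\beta_k<0$, then $G(\alpha:n,d,k)=\emptyset$.
\item If $N<g$ and $\beta_k\leq g$, then $G(\alpha:n,d,k)=U(n,d,k)$.
\item If $N<g$ and $d\leq g+N-2$, then $(E,V)\in G(\alpha:n,d,k)$ if and
only if every $n$-dimensional subspace of $V$ generically generates $E$.
\item If $N\geq g$ and $d\leq\max\{2g-2,g+n\}$, then
$G(\alpha:n,d,k)=\emptyset$, unless $N=g\geq6$ and $d=2g-2$.
\end{enumerate}}
\medskip

The bound in (1) is optimal for all $g,n,s$, and the exception in (4) always
occurs (see Theorem \ref{t2}).

\medskip
\noindent\textbf{Theorem 2}\, \textit{Let $g\geq5$, $n,s\geq2$ and
$N\leq g$. There is a Petri curve of genus $g$ such that, for all $d$ and
all $\alpha>0$,
$$G(\alpha:n,d,k)\neq\emptyset\iff U(n,d,k)\neq\emptyset\iff
\begin{cases}\beta_k\geq0&\text{if }N<g,\\
d\geq 2g-2&\text{if }N=g.\end{cases}$$}
\medskip

Theorems 1 and 2 determine the types $(n,d,k)$ with $k\geq n+2$ that occur
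on Petri curves of genus $g\geq5$: in all degrees if $N\leq g$, and for all
$n$ and $k$ if $d\leq\max\{2g-2,g+n\}$. They do not determine the least
degree when $N>g$. For curves that are general in moduli we have a further
bound (see Theorem \ref{t3}).

\medskip
\noindent\textbf{Theorem 3}\, \textit{Let $n,s\geq2$ and let $X$ be a general
curve of genus $g\geq6$. If $G(\alpha:n,d,k)\neq\emptyset$ for some
$\alpha>0$, then
$$d\geq 2g-2+k-\frac gn-\frac gs .$$}
\medskip

In the range of degrees considered in \cite{BP} we obtain the following
(see Corollary \ref{c4}).

\medskip
\noindent\textbf{Corollary 4}\, \textit{Let $n,s\geq2$, $d\leq g+n$ and
$\alpha>0$. Then $G(\alpha:n,d,k)$ is non-empty on some Petri curve of genus
$g$ if and only if $\beta_k\geq0$. Such a degree $d$ exists if and only if
$g\geq n(s-1)(ns+1)$. On a general curve $G(\alpha:n,d,k)$ is empty, except
possibly when $(n,d,k)=(2,g+2,4)$ and $g\geq12$ is even.}
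\medskip

For example, let $g=100$, $n=3$ and $k=6$. By \cite{BP} the moduli spaces are
empty for $d<78$ and independent of $\alpha$ for $d\leq103$. We find that the
least degree occurring on a Petri curve is exactly $99$, although
$\beta(3,99,6)=-332$. There are no flips for $d\leq109$, and a general curve
requires $d\geq138$.

For Theorem 1 we filter a coherent system by pieces to which the lemma of
\cite{PR} applies. For Theorem 2 we restrict Lazarsfeld-Mukai bundles to
curves on K3 surfaces of Picard number two, as Farkas and Ortega \cite{FO}
did in rank $2$. The main point is to prove that these curves are Petri, and
for this we extend the method of Lazarsfeld \cite{La}. The weaker property of
being Brill-Noether general has been characterised for curves on K3 surfaces
by Shatova \cite{Sh} (see also \cite{Ha}); we do not use this. When $N=g$ the
surface has Picard number one and the restricted bundles are well known (see
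\cite{FO} and the references there). Theorem 3 uses the method of Bakker and
Farkas \cite{BF} in arbitrary rank. It is closely related to the computation
by Feyzbakhsh and Li \cite{FeL} of the Clifford indices of curves on K3
surfaces, which covers semistable bundles with $s=n$ and $g\geq n^2$.

\medskip
{\it Notation}

We write $K$ for the canonical bundle of a curve and $\mu(E)$ for the slope
of $E$. A curve is Petri if the Petri map
$H^0(A)\otimes H^0(K\otimes A^*)\to H^0(K)$ of each line bundle $A$ is
injective. These curves are called general in \cite{BP}. Here ``general''
means lying in a suitable non-empty Zariski open set, which may depend on $n$
and $k$. For $r\geq0$ put
$$\delta(r)=r+\frac{rg}{r+1},\qquad
d_r=\lceil\delta(r)\rceil=g+r-\Big\lfloor\frac g{r+1}\Big\rfloor.$$
The function $\delta$ is increasing and concave, $\delta(r)/r$ is decreasing,
and $d_r\leq g+r-1$ for $r<g$. On a Petri curve, a line bundle with $r+1$
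independent sections has degree at least $d_r$.

\section{General results}

Recall that $(E,V)$ is $\alpha$-stable (respectively $\alpha$-semistable) if
the number $(\deg F+\alpha\dim W)/\rk F$ is less than (respectively at most)
$(d+\alpha k)/n$ for every proper non-zero subsystem $(F,W)$. We use the
following standard facts (see \cite{BGMN}).

\begin{remark}\label{r1}
\begin{enumerate}
\item If $E$ is stable, then $(E,V)$ is $\alpha$-stable for small $\alpha>0$.
If moreover $\dim W/\rk F\leq k/n$ for all subsystems $(F,W)$, then
$(E,V)\in U(n,d,k)$.
\item The values $\alpha>0$ for which $(E,V)$ is $\alpha$-stable form an open
interval. If $0$ is an end point, then $E$ is semistable. At a positive end
point $(E,V)$ is strictly semistable, and it has a Jordan-H\"older
filtration. For a given type only finitely many end points occur.
\item If $(E,V)$ is $\alpha$-semistable of type $(n,d,n+s)$, $s\geq1$, and
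$(F,W)$ is a subsystem with $\dim W\geq\rk F+s$, then $\mu(F)\leq\mu(E)$.
\end{enumerate}
\end{remark}

The next notion will be needed on surfaces as well as on curves.

\begin{definition}
Let $J$ be a torsion-free sheaf of rank $r\geq1$ on a smooth projective
variety and let $V\subseteq H^0(J)$. We call $(J,V)$ \emph{primitive} if
$\dim V>r$ and every $r$-dimensional subspace of $V$ generically generates
$J$.
\end{definition}

The second condition holds if and only if $\dim(V\cap H^0(F))\leq\rk F$ for
every subsheaf $F$ of rank less than $r$. In particular, a primitive coherent
system on a curve is $\alpha$-stable for large $\alpha$. The following is
essentially \cite[Lemma 3.9]{PR}.

\begin{lemma}\label{lpr}
If $(J,V)$ is primitive, $\rk J=r$ and $\dim V=r+t$, then
$h^0(\det J)\geq rt+1$.
\end{lemma}

\begin{proof}
The decomposable vectors of $\Lambda^rV$ form a cone of dimension $rt+1$,
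which meets the kernel of $\Lambda^rV\to H^0(\det J)$ only at $0$.
\end{proof}

\begin{lemma}\label{lchain}
Let $(E,V)$ be of type $(n,d,n+s)$ with $s\geq1$. There are subbundles
$0=F_0\subset F_1\subset\dots\subset F_m\subseteq E$ such that, with
$W_i=V\cap H^0(F_i)$, each $(F_i/F_{i-1},W_i/W_{i-1})$ is primitive and
$\dim W_m\geq\rk F_m+s$.
\end{lemma}

\begin{proof}
Choose a subbundle $F_1$ of least rank with $\dim W_1>\rk F_1$. Then
$(F_1,W_1)$ is primitive. If $\dim W_1\geq\rk F_1+s$ we stop. Otherwise
$\dim V/W_1>\rk E/F_1$, and we apply induction to $(E/F_1,V/W_1)$.
\end{proof}

\section{Coherent systems on Petri curves}

In this section $X$ is a Petri curve. We begin with a numerical lemma.

\begin{lemma}\label{lnum}
Let $m\geq2$ and let $(n_i,s_i)$, $1\leq i\leq m$, be pairs of positive
integers with sum $(n,s)$. Put $N=ns$ and $\Sigma=\sum_id_{n_is_i}$. Then
$$\Sigma\geq g-1+\min\{N,g\},$$
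unless
\begin{itemize}
\item[(a)] $n=s=2$, $g$ is even and $\Sigma=g+2$; or
\item[(b)] $N=g\geq6$ and $\Sigma=2g-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $m=2$ and the pairs are $(n-1,1)$ and $(1,s-1)$. With
$c=g-N$ we have
$$\Sigma=d_{n-1}+d_{s-1}=2g-2-\lfloor c/n\rfloor-\lfloor c/s\rfloor.$$
If $c<0$, then $\Sigma\geq2g$. If $c=0$, we are in case (a) or (b). If $c>0$
and we are not in case (a), then
$\lfloor c/n\rfloor+\lfloor c/s\rfloor\leq c-1$, so $\Sigma\geq g+N-1$.

In all other cases put $x_i=n_is_i+1$ and
$P(t)=\sum_i(x_i-1)(1+t/x_i)$, so that $\Sigma\geq P(g)$. We claim that
$P(N+1)\geq2N$, or equivalently
\begin{equation}\label{enum}
(N+1)\Big(\sum_i\frac1{x_i}-m+2\Big)\leq\sum_ix_i-m+2 .
\end{equation}
For $m=2$ this says $x_1x_2\geq N+1$. It holds because
$x_1x_2-N=(n_1s_2-1)(n_2s_1-1)$, which vanishes only in the case already
treated. For $m\geq3$ the left side of (\ref{enum}) is positive only if $m=3$
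and, up to order, $(x_1,x_2,x_3)$ is $(2,2,x)$ with $x\geq2$, or $(2,3,x)$
with $3\leq x\leq5$. Note that $n_i+s_i\leq x_i$. For $(2,2,x)$ we get
$N=(n_3+2)(s_3+2)\leq3x+3$, and (\ref{enum}) follows from
$(3x+4)/x\leq x+3$. For $(2,3,x)$ we get $n+s\leq10$, so the left side is at
most $26/6$, while the right side is at least $7$. This proves the claim.

The function $P$ is affine with slope at least $1$. Hence $P(g)\geq g+N-1$ if
$g\geq N+1$. The affine function $P(t)-(2t-2)$ is positive at $0$ and
non-negative at $N+1$. Hence $P(g)>2g-2$ if $g\leq N$.
\end{proof}

\begin{proposition}\label{plow}
Let $(E,V)$ be $\alpha$-stable of type $(n,d,n+s)$ with $n,s\geq1$. Exclude
the case $N=g\geq6$, $d=2g-2$. Then
$$d\geq\min\{d_N,2g-1\}.$$
If $(E,V)$ has a chain as in Lemma \ref{lchain} with $m\geq2$, then
\begin{equation}\label{elow}
d\geq g-1+\min\{N,g\}.
\end{equation}
\end{proposition}

\begin{proof}
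Take a chain as in Lemma \ref{lchain}. Let its $i$-th quotient have rank $n_i$
and a space of sections of dimension $n_i+s_i$. Put $n'=\sum n_i\leq n$ and
$s'=\sum s_i\geq s$. By Remark \ref{r1}(3) and Lemma \ref{lpr},
\begin{equation}\label{escale}
d\geq\frac n{n'}\deg F_m\geq\frac n{n'}\sum_id_{n_is_i}.
\end{equation}
If $m=1$, this gives $d\geq\frac n{n'}\delta(n's)\geq\delta(N)$, so
$d\geq d_N$.

Let $m\geq2$. It is enough to prove (\ref{elow}), and we apply Lemma
\ref{lnum} to $(n',s')$. Outside cases (a) and (b),
$$d\geq\frac n{n'}\big(g-1+\min\{n's,g\}\big)\geq g-1+\min\{N,g\}.$$
In case (b), either $d\geq2g-1$, or $n'=n$ and $d=2g-2$. The latter gives
$s'=s$ and $N=g$, which has been excluded.

In case (a) we have $s\leq2$. If $n=2$, then $s=2$ and $(F_1,W_1)$ is a pencil
of degree at least $g/2+1$. By $\alpha$-stability $d>2\deg F_1$, so
$d\geq g+3$. If $n\geq3$, then $d\geq n(g+2)/2\geq g-1+\min\{2n,g\}$.
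\end{proof}

\begin{lemma}\label{lwall}
Let $n,s\geq2$ and $N<g$. Let $(F,W)$ be $\alpha$-stable for some $\alpha>0$,
with $\rk F=r<n$ and $\dim W/r>k/n$. Then $n\mu(F)>g+N$.
\end{lemma}

\begin{proof}
Put $t=\min\{\dim W-r,s\}$ and $f=n-r$. Then $nt>rs$ and $rt<g$. In particular
$d_{rt}\leq2g-2$, and Proposition \ref{plow} gives $\deg F\geq\delta(rt)$.
Therefore
$$n\mu(F)-g-N\geq g\,\frac{ft-1}{rt+1}-n(s-t).$$
If $t=s$, the right side is positive. If $t<s$, then $rt+1\leq rs$, and
$nt>rs$ gives $ft-1\geq r(s-t)$. The right side is then at least
$(g/s-n)(s-t)>0$.
\end{proof}

We can now prove Theorem 1.

\begin{theorem}\label{t1}
Let $X$ be a Petri curve, $n,s\geq2$ and $\alpha>0$.
\begin{enumerate}
\item If $N<g$ and $d<d_N$, then $G(\alpha:n,d,k)=\emptyset$.
\item If $N<g$ and $d\leq g+N$, then $G(\alpha:n,d,k)=U(n,d,k)$.
\item If $N<g$ and $d\leq g+N-2$, then a coherent system of type $(n,d,k)$ is
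$\alpha$-stable if and only if it is primitive.
\item If $N\geq g$ and $d\leq\max\{2g-2,g+n\}$, then
$G(\alpha:n,d,k)=\emptyset$, unless $N=g\geq6$ and $d=2g-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) is contained in Proposition \ref{plow}.

(2) Suppose that $(E,V)$ is $\alpha$-stable but not in $U(n,d,k)$. By Remark
\ref{r1}(2), either $(E,V)$ is strictly $\alpha'$-semistable for some
$\alpha'>0$, or $E$ is strictly semistable. In the first case take a
Jordan-H\"older filtration for $\alpha'$. In the second case put $\alpha'=0$
and take a Jordan-H\"older filtration of $E$, with the induced filtration of
$V$. In both cases each factor $(F,W)$ has rank less than $n$, is stable for
some positive value of the parameter, and satisfies
$$\mu(F)+\alpha'\frac{\dim W}{\rk F}=\mu(E)+\alpha'\frac kn .$$
If every factor had $\dim W/\rk F=k/n$, the first one would contradict
$\alpha$-stability. So some factor has $\dim W/\rk F>k/n$, and hence
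$n\mu(F)\leq d\leq g+N$. This contradicts Lemma \ref{lwall}.

(3) A primitive system is stable for large values of the parameter, hence
$\alpha$-stable by (2). Conversely, an $\alpha$-stable $(E,V)$ is stable for
all values by (2), so no subsystem has $\dim W/\rk F>k/n$. Thus $F_m=E$ in
Lemma \ref{lchain}, and $m=1$ by (\ref{elow}).

(4) By Proposition \ref{plow} it remains to show that an $\alpha$-stable system
has $d>g+n$. We use (\ref{escale}). If $m=1$, then $d\geq d_N=g+N>g+n$. If
$m\geq2$, then $d_{n_is_i}\geq n_i+g/2$ gives $d\geq n+gn/n'\geq n+g$. Equality
forces $n'=n=s=2$ and $\deg F_1=d/2$, with $\dim W_1=2$. This contradicts
$\alpha$-stability.
\end{proof}

\section{Petri curves on K3 surfaces}

Let $S$ be a complex projective K3 surface. By Riemann-Roch and Serre duality,
a simple sheaf $J$ of rank $r$ on $S$ satisfies
\begin{equation}\label{emukai}
0\leq\dim\Ext^1(J,J)=c_1(J)^2+2-2r(\chi(J)-r).
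\end{equation}
Let $(F,W)$ be a generated coherent system on a smooth curve $Y\subset S$. Its
Lazarsfeld-Mukai bundle $\cE$ is the dual of the kernel of
$W\otimes\cO_S\to F$. We have $H^0(\cE^*)=0$, $c_1(\cE)=(\rk F)Y$ and an exact
sequence
\begin{equation}\label{elm}
0\to W^*\otimes\cO_S\to\cE\to F^*\otimes K_Y\to0 .
\end{equation}
For a generated line bundle $A$ and $W=H^0(A)$ we write $\cE_A$. Then
$H^1(\cE_A)=H^2(\cE_A)=0$ and $h^0(\cE_A)=h^0(A)+h^1(A)$. If $K_Y\otimes A^*$ is
generated, so is $\cE_A$ (see \cite{La}).

The next lemma is due to Lazarsfeld \cite{La} (see also \cite{Pa}). We recall
the argument, to make clear that it needs no hypothesis on $\Pic S$.

\begin{lemma}\label{llaz}
Let $L$ be a generated line bundle on $S$ with $L^2>0$ and let $Y\in|L|$ be
general. If $A$ is a generated line bundle on $Y$ and $\cE_A$ is simple, then
the Petri map of $A$ is injective.
\end{lemma}

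\begin{proof}
Let $g$ be the genus of $Y$, so that $\dim|L|=g$. We may assume that $A$ is
special, so there are finitely many possibilities for $r=h^0(A)$ and
$r'=h^1(A)$. Fix them and put $\rho=g-rr'$. The pairs $(Y,A)$ with $Y$ smooth,
$A$ generated with these invariants and $\cE_A$ simple form an open subscheme
$\mathcal W$ of the relative Brill-Noether locus. It has dimension at least
$g+\rho$ at every point. The choice of a basis of $H^0(A)$ up to scalars
embeds a $PGL_r$-bundle over $\mathcal W$ in the Quot scheme of
$\cO_S^{\oplus r}$. The tangent space of the latter is $\Hom(\cE_A^*,A)$. By
$H^1(\cE_A)=0$ and (\ref{emukai}), it has dimension
$$r(r+r')-1+2\rho=(r^2-1)+g+\rho .$$
So $\mathcal W$ is smooth of dimension $g+\rho$. Its general fibre over $|L|$
is therefore empty or smooth of dimension $\rho$. This means that the Petri
maps are injective.
\end{proof}

A \emph{decomposition} of a line bundle $L$ on $S$ is an isomorphism
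$L\cong L_1\otimes L_2$ with $h^0(L_1),h^0(L_2)\geq2$. If there is none, $L$ is
\emph{indecomposable}. We call a non-zero torsion-free sheaf $J$ \emph{good} if
there is a generically surjective map $\cE\to J$, where $\cE$ is a generated
bundle with $H^0(\cE^*)=0$. Non-zero torsion-free quotients of good sheaves are
good.

\begin{lemma}\label{lgood}
If $J$ is good, then $h^0(\det J)\geq2$. If moreover $\det J$ is indecomposable,
then $(J,H^0(J))$ is primitive.
\end{lemma}

\begin{proof}
Suppose that a torsion-free sheaf $F$ is generically generated by a space of
sections of dimension greater than $\rk F$. The associated rational map to a
Grassmannian is not constant, so $h^0(\det F)\geq2$. This applies to $J$,
because the image of $\cE\to J$ is generated and is not a trivial bundle.

If $(J,H^0(J))$ is not primitive, some subspace of dimension $\rk J$ spans a
subsheaf of smaller rank. Let $F$ be its saturation. Then $h^0(\det F)\geq2$
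and $J/F$ is good, so $\det J$ has a decomposition.
\end{proof}

\begin{proposition}\label{ppetri}
Let $L$ be a generated line bundle on $S$ with $L^2>0$. Suppose that for every
decomposition of $L$ the multiplication map
\begin{equation}\label{emult}
H^0(L_1)\otimes H^0(L_2)\to H^0(L)
\end{equation}
is injective and not surjective. Then a general $Y\in|L|$ is a Petri curve.
\end{proposition}

\begin{proof}
There are finitely many pairs $(L_1,L_2)$, so the equation of $Y$ lies in the
image of none of the maps (\ref{emult}). Suppose that some line bundle $A$ on
$Y$ has non-injective Petri map, and choose it with $h^0(A)+h^1(A)$ maximal.
Removing a base point of $A$ or of $K_Y\otimes A^*$ preserves non-injectivity
and increases this sum. So both are generated. Hence $\cE=\cE_A$ is generated,
and it is not simple by Lemma \ref{llaz}. The algebra $\Hom(\cE,\cE)$ therefore
contains a non-trivial idempotent or an element $\varphi\neq0$ with
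$\varphi^2=0$.

In the first case $\cE=\cE_1\oplus\cE_2$ with both summands good, and
$L_i=\det\cE_i$ defines a decomposition of $L$. The equation of $Y$ is the
determinant of the first map in (\ref{elm}). By Laplace expansion it lies in
the image of (\ref{emult}), a contradiction.

In the second case let $I$ be the saturation of the image of $\varphi$, and let
$Q=\cE/I$. Both are good, so $\det Q\otimes\det I$ is a decomposition of $L$.
Moreover $\varphi$ factors through a map $Q\to I$. Put $a=\rk Q$, $b=\rk I$ and
$V=H^0(\cE)$. For $v_0,\dots,v_a\in V$ and $w_2,\dots,w_b\in H^0(I)$ consider
$$\sum_{i=0}^a(-1)^i(v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_a)
\otimes(\varphi v_i\wedge w_2\wedge\dots\wedge w_b)$$
in $H^0(\det Q)\otimes H^0(\det I)$. By Cramer's rule in the generic fibre of
$Q$, this tensor lies in the kernel of (\ref{emult}). So it is zero.

Let $x\in S$ be a point at which $Q$ is locally free and suppose that
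$v_0(x)=0$. Choose $v_1,\dots,v_a$ giving a basis of the fibre of $Q$ at $x$,
and evaluate the first factor at $x$. We get
$\varphi v_0\wedge w_2\wedge\dots\wedge w_b=0$ for all $w_j$, hence
$\varphi v_0=0$. It follows that the endomorphism $H^0(\varphi)\otimes1$ of
$V\otimes\cO_S$ vanishes on the kernel of $V\otimes\cO_S\to\cE$, so it factors
through $\cE$. Since $H^0(\cE^*)=0$, it is zero. As $\cE$ is generated,
$\varphi=0$, a contradiction.
\end{proof}

We now choose the surface. Let $4\leq N<g$ and put
$$l=\Big\lfloor\frac g{N+1}\Big\rfloor\geq1,\qquad p=N-1,\qquad q=l-2,\qquad
e=g-1-p-q.$$
Consider the lattice $\mathbb ZH\oplus\mathbb ZD$ with $H^2=2p$, $D^2=2q$ and
$H\cdot D=e$. The class $C=H+D$ satisfies
\begin{equation}\label{edeg}
C^2=2g-2,\qquad H\cdot C=d_N.
\end{equation}
Put $\Delta=e^2-4pq$. From $g\geq l(N+1)$ we get
\begin{equation}\label{edisc}
e\geq(p+1)(q+1)+2,\qquad\Delta\geq(p+1)^2(q+1)^2+4(p+q+2).
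\end{equation}
In particular $\Delta>4p$. The lattice is even of signature $(1,1)$, so it is
the Picard lattice of a projective K3 surface $S$ \cite[Corollary 2.9]{Mo}.
After reflections in $(-2)$-classes and a change of sign, we may assume that
$H$ is nef.

\begin{lemma}\label{llat}
On this surface $H$ and $C$ are generated, $D$ is effective and $H$ is
indecomposable. Moreover:
\begin{enumerate}
\item if $l=1$, then $C$ is indecomposable;
\item if $l\geq2$, then $C=H+D$ is the only decomposition of $C$, $D$ is
generated and indecomposable with $h^0(D)=l$, and neither $H-D$ nor $D-H$ is
effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D^2\geq-2$ and $D\cdot H>0$, $D$ is effective. For $B=xH+yD$ we have
\begin{equation}\label{egram}
\begin{gathered}
(B\cdot H)^2=B^2H^2+y^2\Delta,\qquad(B\cdot D)^2=B^2D^2+x^2\Delta,\\
(B\cdot C)^2=B^2C^2+(x-y)^2\Delta .
\end{gathered}
\end{equation}

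\emph{Step 1: $C$ is nef, and so is $D$ if $l\geq2$.}
Let $q=-1$. A $(-2)$-curve $\Gamma=xH+yD$ has $y\neq0$, so
$\Gamma\cdot H\geq e$ by (\ref{egram}). Hence $H$ is ample. As $D$ contains a
$(-2)$-curve and $D\cdot H=e$, it is itself such a curve. Since
$C\cdot D=e-2\geq0$, $C$ is nef.

Let $q\geq0$ and suppose that $\Gamma=xH+yD$ is a $(-2)$-curve with
$\Gamma\cdot D<0$. Then $xy<0$, and $-2=x\,\Gamma\cdot H+y\,\Gamma\cdot D$
forces $x<0<y$. If $\Gamma\cdot H=0$, then $y^2\Delta=4p$, which is false. If
$\Gamma\cdot H>0$, then $\Gamma=D-H$, whose square is $2(p+q-e)\leq-6$. So $D$
and $C$ are nef.

By \cite{SD}, a nef class $B$ with $B^2>0$ is generated unless $B\cdot B'=1$ for
some class $B'$ of square $0$. This would give $\Delta=1$. Also, a nef class of
square $0$ which is not a multiple of another class is a pencil without base
points. This proves the assertions on generation and on $h^0(D)$.

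\emph{Step 2: decompositions of $C$.}
The moving parts of a decomposition are non-zero nef classes $B,B'$ with
$C-B-B'$ effective or zero. We may assume that $0<B\cdot C\leq g-1$.

Let $q=-1$ and write $B=uC+vD$. Then $2u\,B\cdot C=B^2+u^2C^2+2v^2$. Hence
$u\geq1$, and $B\cdot C>g-1$ if $v\neq0$. If $v=0$, then $B\cdot C\geq2g-2$.
This proves (1).

Let $q=0$ and let $\Gamma=xH+yD$ be a component of a member of $|C|$. From
$0\leq\Gamma\cdot D\leq e$ we get $x\in\{0,1\}$. If $x=0$, then $y>0$. If $x=1$,
then $2p+2ey\geq-2$ and $e\geq p+3$ give $y\geq0$. So $H+D$ is the only way to
write $C$ as a sum of two or more non-zero effective classes. In particular
$\pm(H-D)$ are not effective.

Let $q\geq1$. By (\ref{edisc}), $\sqrt\Delta>\max\{H^2,D^2\}$. If $B''=xH+yD$
is non-zero and nef and $H-B''$ is effective or zero, then
$|y|\sqrt\Delta\leq B''\cdot H\leq H^2$, so $B''=H$. The same holds with $D$ in
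place of $H$. In particular $\pm(H-D)$ are not effective. Next,
$\sqrt\Delta>e-2$ and $e\geq p+q+4$, so $2\sqrt\Delta>g-1$. For the moving part
$B=xH+yD$, (\ref{egram}) gives $|x-y|\leq1$. Hence $xy\geq0$, and
$0<B\cdot C<C^2$ gives $B\in\{H,D\}$. By what we have just proved, $B'=C-B$. So
the decomposition is $H+D$.

Finally, a decomposition $H=B_1+B_2$ would give the decompositions
$C=B_1+(B_2+D)=B_2+(B_1+D)$. This forces $l\geq2$ and $B_1=B_2=D$, which is
absurd. The same argument applies to $D$.
\end{proof}

\begin{proposition}\label{pcurve}
On this surface the general members of $|H|$ and of $|C|$ are Petri curves, of
genus $N$ and $g$ respectively.
\end{proposition}

\begin{proof}
By Proposition \ref{ppetri} and Lemma \ref{llat}, we only have to consider
$\nu:H^0(H)\otimes H^0(D)\to H^0(C)$ for $l\geq2$. It is not surjective, since
$(N+1)l\leq g<h^0(C)$. Put $h=\dim\ker\nu$; we must show that $h=0$. If $l=2$,
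then $\ker\nu=H^0(H-D)=0$ by the base point free pencil trick.

Let $l\geq3$. Name the line bundles $H$ and $D$ as $L_1,L_2$ in such a way that
$h^0(L_1)\geq h^0(L_2)=b+1$. Both are nef and big, and $b\geq2$. Define $Q$ by
$$0\to Q^*\to H^0(L_2)\otimes\cO_S\to L_2\to0 .$$
Then $Q$ is generated, of rank $b$ and determinant $L_2$, with $h^0(Q)=b+1$ and
$H^0(Q^*)=H^1(Q^*)=H^1(Q)=0$. This sequence and its dual give
$H^0(Q^*\otimes Q)\cong H^1(Q^*\otimes L_2^*)\cong\mathbb C$. So $Q$ is simple,
and $\Ext^1(Q,Q)=0$ by (\ref{emukai}). Moreover
$$\Hom(Q,L_1)=\ker\nu,\qquad\Ext^1(Q,L_1)=\operatorname{coker}\nu\neq0 .$$
By Serre duality there is a non-split extension
$$0\to Q\to\cG\to L_1\to0 .$$
The bundle $\cG$ is generated, $H^0(\cG^*)=0$ and $h^0(\cG)=h^0(L_1)+h^0(L_2)$.
As $\Ext^1(Q,Q)=\Ext^1(L_1,L_1)=0$, we have
\begin{equation}\label{ehom}
\dim\Hom(Q,\cG)=\dim\Hom(\cG,L_1)=h+1 .
\end{equation}
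By Lemma \ref{lgood}, $(Q,H^0(Q))$ is primitive, so $\Hom(L_i,Q)=0$. Since the
extension does not split and $\Hom(L_2,L_1)=0$, we get $\Hom(L_i,\cG)=0$ for
$i=1,2$.

We claim that every non-zero $u:Q\to\cG$ is injective with saturated image. Let
$J$ be the saturation of the image, which is locally free, and let $R=\cG/J$.
Both are good. By Lemma \ref{llat}, $\{\det J,\det R\}=\{L_1,L_2\}$, so by
Lemma \ref{lgood} both are primitive, taken with all their sections. Write
$r=\rk J$ and $h^0(J)=r+t$. Lemma \ref{lpr} gives
$$h^0(J)=r+t\leq rt+1\leq h^0(\det J),$$
and likewise $h^0(R)\leq h^0(\det R)$. But $h^0(J)+h^0(R)\geq h^0(\cG)$, so
equality holds throughout, and $r=1$ or $t=1$. The first is impossible because
$\Hom(L_i,\cG)=0$. Hence $r=h^0(\det J)-1\geq b$. So $r=b$ and $u$ is injective.
The determinant of $u:Q\to J$ is a non-zero map $L_2\to\det J$. Thus
$\det J=L_2$ and $u$ is an isomorphism onto $J$, as claimed.

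Since $\Lambda^b\cG\cong\cG^*\otimes L_1\otimes L_2$, we can regard $\Lambda^bu$
as a non-zero map $\cG\to L_1$. Its kernel is $u(Q)$, which determines $u$ up to
a scalar because $Q$ is simple. By (\ref{ehom}), $u\mapsto\Lambda^bu$ is an
injective morphism $\mathbb P^h\to\mathbb P^h$, given by forms of degree $b$
without common zeros. Such a morphism has degree $b^h$. Hence $b^h=1$ and $h=0$.
\end{proof}

\section{Coherent systems of type $(n,d,n+s)$ with $ns\leq g$}

We now prove Theorem 2. Put $d_*=d_N$ if $N<g$ and $d_*=2g-2$ if $N=g$.

\begin{theorem}\label{t2}
Let $g\geq5$, $n,s\geq2$ and $N\leq g$. There is a Petri curve $X$ of genus $g$
such that $U(n,d,k)\neq\emptyset$ for all $d\geq d_*$, while
$G(\alpha:n,d,k)=\emptyset$ for all $d<d_*$ and all $\alpha>0$.
\end{theorem}

\begin{proof}
Emptiness holds on every Petri curve by Theorem \ref{t1}. If $N<g$, take $S$,
$H$ and $C$ as in Lemma \ref{llat}. If $N=g$, take a K3 surface with
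$\Pic S=\mathbb ZH$, $H$ ample and $H^2=2g-2$, and put $C=H$. In both cases $H$
is indecomposable and $H\cdot C=d_*$. General curves $Y\in|H|$ and $X\in|C|$ are
Petri by Propositions \ref{ppetri} and \ref{pcurve}.

\emph{Step 1: a coherent system of degree $d_*$.}
The curve $Y$ has genus $ns$. By the existence theorem of Brill-Noether theory
it has a line bundle $A$ with $h^0(A)\geq n$ and $h^1(A)\geq s$. Every line
bundle on $Y$ satisfies $h^0\cdot h^1\leq ns$. So these are equalities, and both
$A$ and $K_Y\otimes A^*$ are generated. Thus $\cE_A$ is good, of rank $n$ and
determinant $H$, and $V=H^0(\cE_A)$ has dimension $k$. By Lemma \ref{lgood},
$(\cE_A,V)$ is primitive. Taking determinants therefore defines a morphism
$$\pi:\mathrm{Gr}(n,V)\to|H|.$$
It is finite, since $\pi^*\cO(1)$ is the Pl\"ucker bundle.

Let $E_0=\cE_A|_X$, which has degree $d_*$. A subspace $W\in\mathrm{Gr}(n,V)$
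fails to generate $E_0$ generically if and only if the divisor $\pi(W)$ contains
$X$. If $N<g$ this never happens, because $H-C=-D$ is not effective. If $N=g$ it
happens for finitely many $W$. In both cases $V\to H^0(E_0)$ is injective, since
each vector lies in infinitely many $W$.

Call a proper subbundle $F\subset E_0$ \emph{exceptional} if
$\dim(V\cap H^0(F))>\rk F$. No $W$ containing $\rk F+1$ independent sections of
$F$ generates $E_0$ generically. So there are no exceptional subbundles if
$N<g$. If $N=g$ there are finitely many, and they have $\rk F=n-1$ and
$\dim(V\cap H^0(F))=n$. As $n/(n-1)\leq k/n$, every non-zero subbundle $F$
satisfies
\begin{equation}\label{eratio}
\frac{\dim(V\cap H^0(F))}{\rk F}\leq\frac kn .
\end{equation}

\emph{Step 2: quotients of $E_0$.}
Let $F\subset E_0$ be a subbundle of rank $f$, $0<f<n$, and put $r=n-f$. We claim
that
\begin{equation}\label{equot}
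n\mu(E_0/F)-d_*\geq f,
\end{equation}
with strict inequality unless $F$ is exceptional. Choose a stable quotient bundle
$Q$ of $E_0/F$ with $\mu(Q)\leq\mu(E_0/F)$, and let $r'\leq r$ be its rank.

If the kernel of $E_0\to Q$ is not exceptional, then $h^0(Q)\geq r'+s$. Since
$r's<g$, Remark \ref{r1}(1) and Proposition \ref{plow} give
$\mu(Q)\geq\delta(r's)/r'\geq\delta(rs)/r$. Using $d_*\leq g+N-1$ and
$g\geq rs+1$, we get
$$n\mu(Q)-d_*\geq g\,\frac{fs-1}{rs+1}+1\geq fs>f .$$
If the kernel is exceptional, then $N=g$, so $(n,s)\neq(2,2)$, and $Q$ is a line
bundle with $h^0(Q)\geq s$. Hence
$$n\mu(Q)-d_*\geq nd_{s-1}-(2g-2)=(n-1)(ns-n-2)\geq n-1\geq f .$$
Equality in (\ref{equot}) then requires $f=n-1$, so that $F$ is this kernel. The
claim follows.

\emph{Step 3: all degrees.}
Let $0\leq j<n$. Fix $x\in X$ and a general $j$-dimensional subspace $T$ of the
fibre of $E_0$ at $x$. Let $E\subset E_0(x)$ be the sheaf of sections whose polar
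part lies in $T$. It contains $E_0$ and has degree $d_*+j$. Every proper non-zero
subbundle $F'$ of $E$ is the saturation of a subbundle $F$ of $E_0$ as in Step 2,
and $\deg F'=\deg F+\dim(T\cap F_x)$. By (\ref{equot}),
\begin{align*}
n\deg(E/F')-r\deg E&=r\big(n\mu(E_0/F)-d_*\big)+fj-n\dim(T\cap F_x)\\
&\geq rf+fj-n\min\{f,j\}.
\end{align*}
The last expression equals $f(j-f)$ if $j\geq f$ and $r(f-j)$ if $j\leq f$. So the
left side is positive unless $F$ is exceptional and $T=F_x$. This is excluded by
the choice of $T$. Hence $E$ is stable.

For every integer $a\geq0$ the bundle $E(ax)$ is stable and contains $E_0$.
Condition (\ref{eratio}) depends only on the generic fibre, so it holds for
$(E(ax),V)$. By Remark \ref{r1}(1), $(E(ax),V)\in U(n,d_*+j+an,k)$.
\end{proof}

\section{General curves and rank 2}

For positive integers $a,b$ put
\begin{align*}
\gamma(a,b)&=a+b+\frac{(g-1)ab-1}{a+b},\\
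\psi(a,b)&=\delta(a-1)+\delta(b-1)=2g-2+a+b-\frac ga-\frac gb .
\end{align*}
Both functions are symmetric, and $\gamma(1,b)=\delta(b)$.

\begin{lemma}\label{lpsi}
If $g\geq6$, then $\sum_i\gamma(a_i,b_i)\geq\psi(\sum_ia_i,\sum_ib_i)$ for every
non-empty finite family of pairs of positive integers $(a_i,b_i)$.
\end{lemma}

\begin{proof}
With $z=ab/(a+b)$ we have
$$\gamma(a,b)-\psi(a,b)=(g-1)\Big(z+\frac1z-2\Big)+\frac1a+\frac1b-\frac1{a+b}>0.$$
This settles the case of one pair. It also allows us to replace a pair with
$a,b\geq2$ by $(a-1,1)$ and $(1,b-1)$. So we may assume that there are at least two
pairs and that each has an entry equal to $1$.

For two pairs $(a,1)$, $(1,b)$ we have equality. For two pairs $(1,b)$, $(1,b')$
the assertion is $\delta(b)+\delta(b')\geq\delta(1)+\delta(b+b'-1)$, which holds by
concavity. Finally, for $x,y\geq2$ and $g\geq6$,
$$\psi(x+1,y+b)-\psi(x,y)\leq b+1+g\Big(\frac23-\frac1{b+2}\Big)\leq\delta(b).$$
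By symmetry and induction on the number of pairs, the lemma follows.
\end{proof}

\begin{theorem}\label{t3}
Let $g\geq6$ and $n,s\geq2$. Let $X$ be a general curve of genus $g$, or a smooth
curve of genus $g$ that generates the Picard group of a K3 surface $S$. If $X$
carries an $\alpha$-semistable coherent system $(E,V)$ of type $(n,d,n+s)$ for some
$\alpha>0$, then $d\geq\psi(n,s)$.
\end{theorem}

\begin{proof}
Over a smooth family of curves, the construction of \cite{KN,LP} gives a moduli
space of $\alpha$-semistable systems which is projective over the base. So emptiness
is an open condition on the curve. Only finitely many $d$ and, by Remark
\ref{r1}(2), finitely many $\alpha$ have to be considered. We may therefore assume
that $\Pic S=\mathbb ZX$.

The image of $V\otimes\cO_X\to E$ has the form $\cO_X^{\oplus c}\oplus F$ with
$H^0(F^*)=0$, and $F$ is generated by $W=V\cap H^0(F)$, which has dimension $k-c$.
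Write $n'=\rk F$ and $\dim W=n'+s'$. Then $1\leq n'\leq n$ and $s'\geq s$, so
$\mu(F)\leq\mu(E)$ by Remark \ref{r1}(3). Let $\cE$ be the Lazarsfeld-Mukai bundle
of $(F,W)$. By (\ref{elm}),
$$\chi(\cE)=2(n'+s')+n'(g-1)-\deg F,\qquad H^0(\cE(-X))=0,$$
and $\cE(-X)$ is a subsheaf of $W^*\otimes\cO_S$.

Filter $\cE$ by saturated subsheaves so that the quotients $J_i$ are slope-stable,
with non-increasing slopes. Write $c_1(J_i)=a_iX$ and $\rk J_i=a_i+b_i$. Then
$\sum a_i=n'$ and $\sum b_i=s'$. The last quotient is generically generated, and its
double dual is not trivial because $H^0(\cE^*)=0$. So it has $a_i>0$. The first
quotient, twisted by $-X$, is a locally free subsheaf of a trivial bundle and has no
sections. So it has negative degree, that is, $b_i>0$. By the ordering of the slopes,
$a_i,b_i\geq1$ for all $i$. Now (\ref{emukai}) gives
$$\chi(J_i)\leq a_i+b_i+\frac{a_i^2(g-1)+1}{a_i+b_i}.$$
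Adding these inequalities and using Lemma \ref{lpsi}, we obtain
$$\deg F\geq\sum_i\gamma(a_i,b_i)\geq\psi(n',s')\geq\psi(n',s).$$

For an integer $x\geq1$ we have $\psi(x,s)\geq x+g/2$, and so
$$\psi(x+1,s)-\psi(x,s)=1+\frac g{x(x+1)}\leq\frac{\psi(x,s)}x .$$
Thus $\psi(x,s)/x$ is non-increasing, and
$d\geq\frac n{n'}\psi(n',s)\geq\psi(n,s)$.
\end{proof}

\begin{corollary}\label{c4}
Let $n,s\geq2$, $d\leq g+n$ and $\alpha>0$.
\begin{enumerate}
\item $G(\alpha:n,d,k)\neq\emptyset$ on some Petri curve of genus $g$ if and only if
$\beta_k\geq0$. Such a $d$ exists if and only if $g\geq n(s-1)(ns+1)$.
\item On a general curve $G(\alpha:n,d,k)=\emptyset$, except possibly when
$(n,d,k)=(2,g+2,4)$ and $g\geq12$ is even.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $N\geq g$, then $\beta_k<0$. The moduli space is then empty by Theorem
\ref{t1}(4), since $N=g\geq6$ implies $2g-2>g+n$. If $N<g$, apply Theorems
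\ref{t1}(1) and \ref{t2}. The inequality $d_N\leq g+n$ is equivalent to
$g\geq(N-n)(N+1)$.

(2) Suppose that the moduli space is non-empty. By (1), $N<g$ and $g\geq10$. Theorem
\ref{t3} gives
$$g+n\geq d\geq\psi(n,s)=g+N-2+(g-N)\Big(1-\frac1n-\frac1s\Big).$$
Hence $n=s=2$ and $d=g+2$, and the bundle is stable by Theorem \ref{t1}(2). A general
curve has no stable bundle of rank $2$ and degree $g+2$ with $4$ sections if $g$ is
odd \cite[Theorem 1]{BF} or $g=10$ \cite{GMN}.
\end{proof}

Let $B(n,d,k)$ be the Brill-Noether locus of stable bundles of rank $n$ and degree $d$
with at least $k$ independent sections. By Remark \ref{r1}(1), the emptiness and
non-emptiness statements above hold for $B(n,d,k)$ too. In rank $2$, Serre duality
reduces the study of these loci to $d\leq2g-2$. There Theorems \ref{t1} and \ref{t2}
give a complete answer for $k\geq4$.

\begin{corollary}
Let $k\geq4$ and $d\leq2g-2$. There is a Petri curve of genus $g$ with
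$B(2,d,k)\neq\emptyset$ if and only if either $\beta(1,d,2k-3)\geq0$, or $g=2k-4\geq6$
and $d=2g-2$. \qed
\end{corollary}

\begin{remark}
For $s=n$ and $g>n^2$, the curve of Theorem \ref{t2} has rank $n$ Clifford index
$\Cliff_n(X)\leq d_{n^2}/n-2$. For each $n\geq2$ and large $g$ this is less than
$\Cliff(X)=\lfloor(g-1)/2\rfloor$. For $n=2$ it is less for $g=11$, $g=13$ and all
$g\geq15$. Lange and Newstead \cite[Question 4.2]{LN3} asked whether
$\Cliff_2(X)=\Cliff(X)$ on every Petri curve, and Lelli-Chiesa \cite{LC} gave a
negative answer in genus $11$.
\end{remark}

\end{document}
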